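\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newtheorem*{thmA}{Theorem \ref{thm:1} (Tree algebras)}
\newtheorem*{thmB}{Theorem \ref{thm:2} (Resolution)}
\newtheorem*{thmC}{Theorem \ref{thm:3} (Realization)}
\newtheorem*{thmD}{Theorem \ref{thm:4} (Higher values)}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\G{{\mathcal G}}
\def\id{{\rm id}}
\def\ptp{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{\bf Banach function algebras of finite global dimension on the Cantor set}
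\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite global dimension does not force the spectrum of a Banach function algebra to be scattered, or even to have an isolated point. First, we attach to every rooted tree a function algebra, obtained by gluing copies of the algebra of convergent sequences along all the branches at once. We then construct an explicit projective bimodule resolution of length two, together with a bounded contraction. As an application, every infinite totally disconnected compact metrizable space is the spectrum of a Banach function algebra whose global dimension and bidimension equal two, the least value allowed by Helemskii's global dimension theorem. Finally, we show that every positive even value occurs over the Cantor set.
\end{abstract}

\tableofcontents

\section{Introduction}

The homology of Banach algebras, developed by Helemskii, Johnson and Taylor around 1970, measures how far an algebra of analysis is from being semisimple in the sense of module theory \cite{book,johnson,taylor}. Its two basic numerical invariants are the global dimension $\dg A$, which bounds the lengths of projective resolutions of Banach modules, and the bidimension $\db A\geq\dg A$, which is the last degree in which continuous Hochschild cohomology can be nonzero. They behave quite differently from their algebraic models. The best known instance is Helemskii's global dimension theorem: a Banach function algebra with infinite spectrum has global dimension at least two \cite{hel72,book}.

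Upper bounds are scarce. The value two is attained by $c_0$, by $\ell^1$ and, more generally, by the infinite-dimensional biprojective function algebras, whose spectra are discrete \cite{book}. Tensor products of their unitizations give the other positive even values \cite{krichevets,selivanov}. In the opposite direction, the Wiener algebra of the circle has infinite global dimension \cite{sheinberg}, and so does $C(K)$ for suitable non-metrizable compact spaces $K$ \cite{moran}. Every function algebra that we know from the literature to have finite global dimension has a \emph{scattered} spectrum, one in which each nonempty subset has an isolated point. For compact metrizable spaces this means that the spectrum is countable.

This leaves a basic problem: \emph{must a Banach function algebra of finite global dimension have scattered spectrum?} It is the version for arbitrary function algebras of Helemskii's question on the dimension of $C[0,1]$, see \cite{book,problems}, and a positive answer would give infinite dimension for all the usual function algebras on intervals, discs and Cantor sets at a stroke. We have not found it printed in exactly this form, and we know of no earlier answer. In this paper we answer it in the negative. In fact, among totally disconnected compact metrizable spaces there is no restriction at all.

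\medskip

{\bf Main contributions.}
The first step is to choose the right norm. A rooted tree $T$ determines a compact space $X_T$, whose points are the finite and infinite paths issuing from the root. Each finite path cuts $X_T$ into finitely many clopen pieces, according to the place where a point leaves that path. We give the functions that are constant on these pieces their supremum norm, and we take the largest norm on locally constant functions that is compatible with these choices (Definition \ref{def:norm}). The completion is denoted by $A(T)$.

\begin{thmA}
For every rooted tree $T$, the space $A(T)$ is a unital Banach function algebra with spectrum $X_T$, in which the locally constant functions are dense. It has an unconditional basis of idempotents.
\end{thmA}

The second step is the core of the paper. Along a single branch, $A(T)$ restricts to the algebra $c$ of convergent sequences, which has a classical resolution of length two. A tree may have uncountably many branches, and the gluing of their resolutions could be expected to produce syzygies in all degrees. We show that it produces just one new family of relations, indexed by the pairs of siblings in $T$, and nothing in higher degrees. The reason is that over each point of $X_T\times X_T$ the generators and relations form a graph without cycles.

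\begin{thmB}
For every rooted tree $T$, the algebra $A=A(T)$ has an admissible resolution by projective Banach bimodules
$$0\to Q\to P\to A\ptp A\to A\to 0.$$
In particular, $\dg A\leq\db A\leq2$.
\end{thmB}

Third, every nonempty totally disconnected compact metrizable space is of the form $X_T$, provided that vertices are allowed to have infinitely many children. This gives our answer to the problem.

\begin{thmC}
Let $X$ be an infinite totally disconnected compact metrizable space, for instance the Cantor set. There is a separable unital Banach function algebra $A$ with spectrum $X$ such that $\dg A=\db A=2$. Moreover, every maximal ideal of $A$ is projective.
\end{thmC}

Thus the bound in the global dimension theorem is attained over each of these spaces. Finally, tensor powers show that the spectrum does not determine the dimension, even when the latter is finite.

\begin{thmD}
For every $n\geq1$ there is a separable unital Banach function algebra whose spectrum is the Cantor set and whose global dimension and bidimension equal $2n$.
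\end{thmD}

\medskip

{\bf Outlook.}
We point out two limits of the construction.

\noindent\emph{- Connected spectra}: Our algebras are generated by idempotents, and the resolution is built from them. The method says nothing about spectra with a nontrivial connected component, nor about the dimension of $C(X)$ itself.

\noindent\emph{- Non-metrizable spectra}: Theorem \ref{thm:2} holds for trees of any cardinality, and it gives examples of arbitrarily large weight without isolated points (Corollary \ref{cor:weight}). We do not determine which non-metrizable totally disconnected spaces can occur.

\smallskip

{\bf Related work.}
The closest earlier result is Helemskii's bound $\db A\leq2$ for biprojective algebras \cite{book}. When $T$ is a ray our complex is a variant of his resolution for $c$, and the averaging over signs that we use to estimate tensors is the usual proof that $c_0$ is biprojective. The description of countable Boolean algebras by trees is classical \cite{koppelberg}. As a Banach space, $A(T)$ is the stopping time space of Rosenthal, studied for the dyadic tree by Bang and Odell \cite{bang-odell}, see Proposition \ref{prop:antichain}. The new points are the use of this space as a function algebra and the bounded gluing of the resolutions. The upper bounds in this paper are proved from the definitions. For the lower bounds we quote the theorems of Helemskii and Krichevets, which are stated in Remark \ref{rmk:lower}.

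\smallskip

{\bf Organization.}
Section 2 introduces the algebras $A(T)$ and proves Theorem \ref{thm:1}. Section 3 builds the complex, first algebraically and then with norms, and ends with Theorem \ref{thm:2}. Section 4 contains the applications, Theorems \ref{thm:3} and \ref{thm:4}.

\section{Function algebras on trees}

In this section we define the Banach space $A(T)$ and show in Theorem \ref{thm:1} that it is a function algebra. Scalars are complex. By a Banach function algebra we mean a commutative semisimple Banach algebra, viewed as an algebra of functions on its spectrum. Norms matter only up to equivalence, so we ask products and module actions to be bounded, not contractive.

\subsection{From trees to compact spaces}

Here we fix the notation for trees and introduce the two families of idempotents on which everything is built.

\begin{definition}
A {\bf rooted tree} is a partially ordered set $T$ with a least element $o$, such that $[v]=\{u:u\leq v\}$ is finite and totally ordered for every $v$. We write $T'=T\setminus\{o\}$ and $(o,v]=[v]\setminus\{o\}$. Each $v\in T'$ has an immediate predecessor $v^-$, and $v$ is a {\bf child} of $v^-$. Two distinct children of one vertex are {\bf siblings}. A {\bf subtree} is a nonempty downward closed subset, and a {\bf path} is a totally ordered subtree. The {\bf path space} $X_T\subset\{0,1\}^T$ is the set of all paths.
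\end{definition}

The space $X_T$ is closed in the product topology, hence compact and totally disconnected. A path is either infinite or of the form $[v]$. Define continuous idempotent functions on $X_T$ by
$$p_v(x)=\begin{cases}1& v\in x\\0&v\notin x\end{cases}\quad(v\in T),\qquad\qquad e_v=p_{v^-}-p_v\quad(v\in T').$$
Thus $p_o=1$, and $e_v(x)=1$ exactly when $v^-\in x$ and $v\notin x$. We have $p_up_v=p_v$ if $u\leq v$, and $p_up_v=0$ if $u,v$ are incomparable. It follows that, for $u,v\in T'$,
\begin{equation}\label{eq:rules}
e_up_v=0\ \text{ if } u\leq v,\qquad e_ue_v=0\ \text{ if } u<v,\qquad e_up_v=p_v\ \text{ if $u,v$ are siblings}.
\end{equation}

Let $A_0$ be the linear span of the $p_v$. It is a unital algebra spanned by idempotents which separate points, so it is the algebra of all locally constant functions on $X_T$. The $p_v$ are linearly independent, because $p_u([v])=1$ if and only if $u\leq v$. The identity
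\begin{equation}\label{eq:partition}
1=p_w+\sum_{v\in(o,w]}e_v
\end{equation}
shows that, for every finite subtree $S$, the function $1$ and the $e_v$ with $v\in S\setminus\{o\}$ span the same space as the $p_v$ with $v\in S$. Counting dimensions, we see that $\{1\}\cup\{e_v:v\in T'\}$ is a second basis of $A_0$.

\subsection{The branch norm}

We now define the norm, and explain how to multiply functions that are attached to different branches.

For $w\in T$, let $B_w$ be the span of the $p_v$ with $v\leq w$. This is a unital subalgebra of $A_0$, whose minimal idempotents are the terms on the right of \eqref{eq:partition}. Note that $B_v\subset B_w$ when $v\leq w$.

\begin{definition}\label{def:norm}
The {\bf branch norm} of $f\in A_0$ is
$$\|f\|=\inf\Big\{\sum_j\|b_j\|_\infty\ :\ f=\sum_jb_j,\quad b_j\in B_{w_j},\quad w_j\in T\Big\},$$
where the sums are finite. The {\bf tree algebra} $A(T)$ is the completion of $A_0$ in this norm.
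\end{definition}

Clearly $\|f\|_\infty\leq\|f\|$, with equality on every $B_w$. A linear or bilinear map on $A_0$ is bounded as soon as it is uniformly bounded on the unit balls of the $B_w$. For bilinear maps the two arguments may come from different branches, and we will handle this case with the following decomposition.

\begin{lemma}\label{lem:split}
Let $s,t\in T$ be incomparable, let $w$ be their greatest common predecessor, and let $u\leq s$ and $v\leq t$ be children of $w$. Any $a\in B_s$ and $b\in B_t$ of norm at most $1$ can be written as $a=a_0+a_1$ and $b=b_0+b_1$, where
\begin{enumerate}[a)]
\item $a_0,b_0\in B_w$ have norm at most $1$;
\item $a_1\in B_s$ and $b_1\in B_t$ have norm at most $2$, and $a_1=a_1p_u$, $b_1=p_vb_1$.
\end{enumerate}
Consequently, $\|fg\|\leq3\|f\|\|g\|$ for all $f,g\in A_0$.
\end{lemma}

\begin{proof}
Since $e_u$ is a minimal idempotent of $B_s$, we have $ae_u=ke_u$ for a scalar $k$ with $|k|\leq1$. Put $a_1=(a-k)p_u$. Then
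$$a_0=a-a_1=a(1-p_w)+kp_w$$
lies in $B_w$ and has norm at most $1$. The same applies to $b$.

As $u,v$ are siblings, $a_1b_1=0$, so $ab=ab_0+a_0b_1$. The first term lies in $B_s$ and the second in $B_t$, whence $\|ab\|\leq3$. If instead $s,t$ are comparable, then $ab$ lies in $B_s$ or in $B_t$, and $\|ab\|\leq1$. The last claim follows.
\end{proof}

Hence $A(T)$ is a commutative unital Banach algebra. The operator norm of multiplication is an equivalent submultiplicative norm, but we will keep working with the branch norm.

By a {\bf weight on $w$} we mean a family of scalars $\lambda=(\lambda_v)_{v\in(o,w]}$ with $|\lambda_v|\leq1$. We write $e(\lambda)=\sum_v\lambda_ve_v\in B_w$, so that $\|e(\lambda)\|\leq1$. Conversely, by \eqref{eq:partition}, every $b\in B_w$ with $\|b\|\leq1$ has the form
\begin{equation}\label{eq:atom}
b=k+2e(\lambda),\qquad |k|\leq1,\quad \lambda\text{ a weight on }w,
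\end{equation}
where $k$ is defined by $bp_w=kp_w$. This leads to an explicit equivalent norm.

\begin{proposition}\label{prop:antichain}
For $f=f_o+\sum_{v\in T'}f_ve_v\in A_0$, with scalar coefficients, let $N(f)$ be the supremum of $\sum_{v\in F}|f_v|$ over all sets $F\subset T'$ of pairwise incomparable vertices. Then
$$\|f\|\leq|f_o|+N(f)\leq3\|f\|.$$
\end{proposition}

\begin{proof}
Such a set $F$ meets $(o,w]$ in at most one vertex, so the second inequality follows from \eqref{eq:atom}.

For the first one, given $v\in T'$, put $f^v=\sum_{u\geq v}f_ue_u$ and $N_v=N(f^v)$. Then $N_v=\max(|f_v|,\sum_uN_u)$, where $u$ runs over the children of $v$. We claim that $f^v=\sum_jt_je(\lambda^j)$ with $t_j\geq0$, $\sum_jt_j=N_v$, and weights $\lambda^j$ supported on vertices $\geq v$. This is trivial if $f^v=0$, which is the case for all but finitely many $v$, so we can use downward induction. Suppose that $N_v>0$. Add the decompositions of the $f^u$ over the children $u$ of $v$, and add the zero weight with coefficient $N_v-\sum_uN_u$. Now give each of these weights the value $f_v/N_v$ at $v$. This proves the claim. Summing over the children of $o$ gives $\|f-f_o\|\leq N(f)$.
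\end{proof}

\subsection{The spectrum}

It remains to check that no radical appears in the completion. We do so with the retractions onto subtrees, which will be used again in Section 4.

The inclusion $A_0\subset C(X_T)$ extends to a contractive homomorphism $A(T)\to C(X_T)$, written $f\mapsto\hat f$. Given a subtree $S$, define $R_S:A_0\to A_0$ by $(R_Sf)(x)=f(x\cap S)$. It fixes $p_v$ if $v\in S$ and kills it otherwise, so it maps each $B_w$ to itself without increasing the supremum norm. Thus $R_S$ extends to a contractive, unital, idempotent endomorphism of $A(T)$, and by continuity
\begin{equation}\label{eq:retraction}
\widehat{R_Sf}(x)=\hat f(x\cap S)\qquad f\in A(T),\ x\in X_T.
\end{equation}

\begin{theorem}[Tree algebras]\label{thm:1}
For every rooted tree $T$, the space $A(T)$ is a unital Banach function algebra with spectrum $X_T$, in which the locally constant functions are dense. It has an unconditional basis of idempotents.
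\end{theorem}

\begin{proof}
Let $\chi$ be a character of $A(T)$. By the multiplication rules for the $p_v$, the set $x=\{v:\chi(p_v)=1\}$ is a path, and $\chi$ agrees with evaluation at $x$ on the dense subalgebra $A_0$. Hence evaluation is a continuous bijection from $X_T$ onto the spectrum, and therefore a homeomorphism.

Suppose that $\hat f=0$. If $S$ is a finite subtree, then the range of $R_S$ is a finite-dimensional subspace of $A_0$, so \eqref{eq:retraction} gives $R_Sf=0$. On the other hand, $R_Sf\to f$ along the net of finite subtrees, because this holds on $A_0$ and the $R_S$ are contractions. So $f=0$, and $A(T)$ is semisimple.

Finally, $\{1\}\cup\{e_v:v\in T'\}$ is an unconditional basis by Proposition \ref{prop:antichain}.
\end{proof}

\begin{example}\label{ex:trees}
If $T$ is a ray, the $B_w$ form an increasing sequence, the branch norm is the supremum norm, and $A(T)=c$. If $T$ consists of a root with countably many children, then $A(T)$ is the unitization of $\ell^1$ with pointwise product. These are the two basic examples of global dimension two. If $T=\N^{<\omega}$ is the tree of finite sequences of natural numbers, then no path is isolated: an infinite path is the limit of its truncations, and $[v]$ is the limit of $[u]$ as $u$ runs over the children of $v$. In this case $X_T$ is a Cantor set.
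\end{example}

\section{The resolution of length two}

Throughout this section we fix a rooted tree $T$ and write $A=A(T)$. We construct a complex of $A_0$-bimodules together with a linear contraction, and then we show that all the maps involved are bounded. Theorem \ref{thm:2} follows by completion.

\subsection{Dimensions and rectangle modules}

This subsection recalls the homological notions that we need, following \cite[Ch.~III]{book}, and gives a criterion for projectivity.

\begin{remark}
We write $\ptp$ for the completed projective tensor product. A complex of Banach modules is {\bf admissible} if it has a contracting homotopy by bounded linear maps. Our algebras are unital, so their dimensions can be computed with unital modules. A unital left module $M$ is {\bf projective} if the action $A\ptp M\to M$ has a bounded right inverse that is a module map. For bimodules one uses $A\ptp M\ptp A\to M$, where $A$ acts on the outer factors. Then $\dg A\leq n$ means that every left module has an admissible projective resolution of length at most $n$, and $\db A\leq n$ means that the bimodule $A$ has one. The latter is equivalent to the vanishing of the continuous Hochschild cohomology $H^k(A,M)$ for all $k>n$ and all Banach bimodules $M$. There is a natural isomorphism $\Ext^k_A(M,M')\cong H^k(A,\mathcal B(M,M'))$, where $\mathcal B$ denotes bounded operators, and hence $\dg A\leq\db A$.
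\end{remark}

Given idempotents $l,r\in A_0$, we call $A_0l\otimes rA_0$ the {\bf rectangle module} of type $(l,r)$. Its elements are functions on $X_T\times X_T$ that vanish outside the rectangle $\{l=1\}\times\{r=1\}$. It is generated by $l\otimes r$, and a bimodule map out of it is the same thing as an element $z$ of the target with $z=lzr$.

Let $M_0$ be an algebraic direct sum of rectangle modules, with generators $z_i$ of type $(l_i,r_i)$, and let $\G\subset M_0$ be a subset that generates it as a bimodule. We put on $M_0$ the seminorm
\begin{equation}\label{eq:seminorm}
\|z\|=\inf\Big\{\sum_j\|f_j\|\|g_j\|\ :\ z=\sum_jf_js_jg_j,\quad s_j\in\G,\quad f_j,g_j\in A_0\Big\}.
\end{equation}
By Lemma \ref{lem:split}, the Hausdorff completion $M$ is a unital Banach $A$-bimodule. An $A_0$-bimodule map from $M_0$ to a Banach $A$-bimodule is bounded if and only if it is bounded on $\G$.

\begin{lemma}\label{lem:criterion}
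Let $\kappa:M_0\to A\ptp M\ptp A$ be the bimodule map with $\kappa(z_i)=l_i\otimes z_i\otimes r_i$. If $\kappa$ is bounded on $\G$, then $M$ is projective.
\end{lemma}

\begin{proof}
The map $\kappa$ extends to a bounded bimodule map on $M$. Its composition with the action fixes every $z_i=l_iz_ir_i$, so it is the identity.
\end{proof}

\subsection{Generators and relations}

We now write down the algebraic complex, and prove that there are no relations among the relations.

\begin{definition}
Let $P_0$ be the direct sum of the rectangle modules with generators
$$\alpha_v\ \text{ of type }(e_v,1-e_v),\qquad \beta_v\ \text{ of type }(1-e_v,e_v),\qquad v\in T'.$$
Let $Q_0$ be the direct sum of the rectangle modules with the following generators, indexed by ordered pairs of distinct vertices $u,v\in T'$:
\begin{align*}
&\gamma_{uv}\ \text{ of type }(e_u,e_v),&&\text{if $u,v$ are comparable},\\
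&\rho_{uv}\ \text{ of type }(p_u,p_v),&&\text{if $u,v$ are siblings}.
\end{align*}
Define bimodule maps $\pi:P_0\to A_0\otimes A_0$ and $\partial:Q_0\to P_0$ by
\begin{align*}
\pi\alpha_v&=e_v\otimes(1-e_v),&\partial\gamma_{uv}&=\alpha_ue_v-e_u\beta_v,\\
\pi\beta_v&=(1-e_v)\otimes e_v,&\partial\rho_{uv}&=p_u(\alpha_v-\beta_u)p_v.
\end{align*}
\end{definition}

It is useful to think of an element of $P_0$ or $Q_0$ as a finitely supported family of functions on $X_T\times X_T$, one for each generator. Then $\pi$ adds up the members of the family. By \eqref{eq:rules}, the rectangle of $\gamma_{uv}$ lies in those of $\alpha_u$ and $\beta_v$, and $\partial$ copies the $\gamma_{uv}$-component into these two places, with signs $+$ and $-$. In the same way, the rectangle of $\rho_{uv}$ lies in those of $\alpha_v$ and $\beta_u$, and $\partial$ copies the $\rho_{uv}$-component there, with signs $+$ and $-$. In particular $\pi\partial=0$. Writing $m$ for the multiplication, we also have $m\pi=0$, so we get a complex
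\begin{equation}\label{eq:complex}
0\to Q_0\xrightarrow{\partial}P_0\xrightarrow{\pi}A_0\otimes A_0\xrightarrow{m}A_0\to0.
\end{equation}

\begin{lemma}\label{lem:injective}
The map $\partial$ is injective.
\end{lemma}

\begin{proof}
Let $z\in Q_0$ with $\partial z=0$, and fix paths $x,y$. We show that all the components of $z$ vanish at $(x,y)$. Call a generator \emph{active} if its rectangle contains $(x,y)$. Only active generators need to be considered. Let $\xi$ be the least vertex of $x\setminus y$ and $\eta$ the least vertex of $y\setminus x$, whenever these sets are nonempty.

Suppose that $\gamma_{uv}$ is active, so that $u^-\in x$, $u\notin x$, $v^-\in y$ and $v\notin y$. If $u<v$, then $u\leq v^-$, so $u\in y$, and therefore $u=\eta$. Symmetrically, if $v<u$ then $v=\xi$. If $\rho_{uv}$ is active, then $u\in x$ and $v\in y$ are siblings, so $u=\xi$ and $v=\eta$. Thus the active generators of $Q_0$ are among the following:
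\begin{enumerate}[i)]
\item $\gamma_{\eta v}$ with $v>\eta$, which contributes to $\alpha_\eta$ and $\beta_v$;
\item $\gamma_{u\xi}$ with $u>\xi$, which contributes to $\alpha_u$ and $\beta_\xi$;
\item $\rho_{\xi\eta}$, which contributes to $\alpha_\eta$ and $\beta_\xi$.
\end{enumerate}
In case i) we have $v\notin x$, because $\eta\notin x$, and hence $v$ is not $\xi$. So $\gamma_{\eta v}$ is the only active generator that contributes to $\beta_v$, and its component must vanish at $(x,y)$. Likewise, in case ii) the generator $\gamma_{u\xi}$ is the only active one that contributes to $\alpha_u$, so its component vanishes. Only $\rho_{\xi\eta}$ is left, and its component vanishes as well, as one sees by looking at $\alpha_\eta$.
\end{proof}

Next we choose the norms. Given weights $\lambda,\mu$ on the same vertex $w$, put
$$\alpha(\lambda)=\sum_v\lambda_v\alpha_v,\qquad\beta(\lambda)=\sum_v\lambda_v\beta_v,\qquad\gamma(\lambda,\mu)=\sum_{u\neq v}\lambda_u\mu_v\gamma_{uv},$$
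where $u,v$ run over $(o,w]$.

\begin{definition}
We give $P_0$ the seminorm \eqref{eq:seminorm} defined by the set of all $\alpha(\lambda)$ and $\beta(\lambda)$, and $Q_0$ the one defined by the set of all $\gamma(\lambda,\mu)$ and $\rho_{uv}$. Their Hausdorff completions are denoted by $P$ and $Q$.
\end{definition}

In the estimates below, $\epsilon$ and $\epsilon'$ are independent, uniformly distributed choices of signs on the finite set $(o,w]$, and $\E$ is the average over them. Weights are multiplied coordinatewise. All the averaging identities come from $\E[\epsilon_u\epsilon_v]=\delta_{uv}$.

\begin{proposition}\label{prop:projective}
The Banach bimodules $P$ and $Q$ are projective, and the maps $\pi$ and $\partial$ are bounded.
\end{proposition}

\begin{proof}
With the notation of Lemma \ref{lem:criterion}, we have
\begin{align*}
\kappa\,\alpha(\lambda)&=\E\big[e(\epsilon)\otimes\alpha(\epsilon\lambda)\otimes1\big]-\E\big[e(\epsilon)\otimes\alpha(\epsilon\epsilon'\lambda)\otimes e(\epsilon')\big],\\
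\kappa\,\beta(\lambda)&=\E\big[1\otimes\beta(\epsilon\lambda)\otimes e(\epsilon)\big]-\E\big[e(\epsilon)\otimes\beta(\epsilon\epsilon'\lambda)\otimes e(\epsilon')\big],\\
\kappa\,\gamma(\lambda,\mu)&=\E\big[e(\epsilon)\otimes\gamma(\epsilon\lambda,\epsilon'\mu)\otimes e(\epsilon')\big],\\
\kappa\,\rho_{uv}&=p_u\otimes\rho_{uv}\otimes p_v.
\end{align*}
Every factor on the right has norm at most $1$, so these tensors have norm at most $2$, and the lemma applies to $P$ and to $Q$. Similarly,
\begin{align*}
\pi\,\alpha(\lambda)&=e(\lambda)\otimes1-\E\big[e(\epsilon\lambda)\otimes e(\epsilon)\big],\\
\pi\,\beta(\lambda)&=1\otimes e(\lambda)-\E\big[e(\epsilon\lambda)\otimes e(\epsilon)\big],\\
\partial\,\gamma(\lambda,\mu)&=\alpha(\lambda)e(\mu)-e(\lambda)\beta(\mu),
\end{align*}
where the last line uses $\alpha_ve_v=0$ and $e_v\beta_v=0$. These elements have norm at most $2$. So does $\partial\rho_{uv}$, since each $\alpha_v$ is of the form $\alpha(\lambda)$ and each $\beta_u$ is of the form $\beta(\lambda)$.
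\end{proof}

\subsection{The Leibniz defect and the Resolution Theorem}

To contract the complex \eqref{eq:complex} we lift the universal derivation to $P_0$. The lift is no longer a derivation, and the main point is that its defect is bounded in the norm of $Q$.

Define a linear map $D:A_0\to P_0$ on the second basis by
$$D1=0,\qquad De_v=\alpha_v-\beta_v.$$
Then $\pi Df=f\otimes1-1\otimes f$ for all $f\in A_0$, and \eqref{eq:atom} gives $\|Df\|\leq4\|f\|$. The generators of $P_0$ are recovered from $D$ by
\begin{equation}\label{eq:recover}
e_v\,De_v=\alpha_v,\qquad(De_v)\,e_v=-\beta_v.
\end{equation}
The {\bf Leibniz defect} is the bilinear map
$$\omega(f,g)=D(fg)-f\,Dg-(Df)\,g\in P_0,\qquad f,g\in A_0.$$
We compute it first along a branch, and then across a fork.

\begin{lemma}\label{lem:branch}
If $a,b\in B_w$, then $\omega(a,b)=-4\|a\|\|b\|\,\partial\gamma(\lambda,\mu)$ for some weights $\lambda,\mu$ on $w$.
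\end{lemma}

\begin{proof}
The defect vanishes when either argument is constant, and $\omega(e_v,e_v)=0$ by \eqref{eq:recover}. If $u,v\in(o,w]$ are distinct, then $e_ue_v=0$, hence $e_u\alpha_v=0$ and $\beta_ue_v=0$. Therefore
$$\omega(e_u,e_v)=-e_u(\alpha_v-\beta_v)-(\alpha_u-\beta_u)e_v=e_u\beta_v-\alpha_ue_v=-\partial\gamma_{uv}.$$
So $\omega(e(\lambda),e(\mu))=-\partial\gamma(\lambda,\mu)$, and the claim follows from \eqref{eq:atom} after normalizing $a$ and $b$.
\end{proof}

\begin{lemma}\label{lem:fork}
Let $u,v$ be siblings, and let $a,b\in A_0$ satisfy $a=ap_u$ and $b=p_vb$. Then
$$\omega(a,b)=\partial(a\,\rho_{uv}\,b)-\omega(a,p_u)\,b-a\,\omega(p_v,b).$$
\end{lemma}

\begin{proof}
By the definition of $\omega$,
$$Da=a\,Dp_u+(Da)p_u+\omega(a,p_u),\qquad Db=p_v\,Db+(Dp_v)b+\omega(p_v,b).$$
Multiply the first identity by $b$ on the right and the second by $a$ on the left. Since $p_ub=0$, $ap_v=0$ and $ab=0$, we get
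\begin{align*}
\omega(a,b)&=-a\,Db-(Da)b\\
&=-a\,\big(D(p_u+p_v)\big)\,b-\omega(a,p_u)\,b-a\,\omega(p_v,b).
\end{align*}
It remains to show that $p_u\big(D(p_u+p_v)\big)p_v=-\partial\rho_{uv}$.

Let $w=u^-=v^-$, so that $p_u+p_v=2p_w-e_u-e_v$. By \eqref{eq:partition},
$$Dp_w=-\sum_{t\in(o,w]}(\alpha_t-\beta_t).$$
For these $t$, the rules \eqref{eq:rules} give $p_u\alpha_t=0$ and $\beta_tp_v=0$. Hence $p_u(Dp_w)p_v=0$. For the same reason $p_u\alpha_u=0$ and $\beta_vp_v=0$, and so
$$p_u\big(D(p_u+p_v)\big)p_v=-p_u(\alpha_u-\beta_u+\alpha_v-\beta_v)p_v=-p_u(\alpha_v-\beta_u)p_v=-\partial\rho_{uv}.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:q}
There is a unique bilinear map $q:A_0\times A_0\to Q_0$ with $\partial q=\omega$, and it satisfies $\|q(f,g)\|\leq48\|f\|\|g\|$.
\end{proposition}

\begin{proof}
Since $\partial$ is injective by Lemma \ref{lem:injective}, it is enough to take $a\in B_s$ and $b\in B_t$ of norm at most $1$, and to show that $\omega(a,b)=\partial z$ for some $z\in Q_0$ with $\|z\|\leq48$. If $s,t$ are comparable, this is Lemma \ref{lem:branch}.

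Otherwise, decompose $a$ and $b$ as in Lemma \ref{lem:split}. We have $\omega(a,b)=\omega(a,b_0)+\omega(a_0,b_1)+\omega(a_1,b_1)$, and Lemma \ref{lem:fork} turns this into
$$\omega(a,b)=\omega(a,b_0)+\omega(a_0,b_1)+\partial(a_1\rho_{uv}b_1)-\omega(a_1,p_u)\,b_1-a_1\,\omega(p_v,b_1).$$
The pairs $(a,b_0)$ and $(a_1,p_u)$ lie in $B_s$, and the pairs $(a_0,b_1)$ and $(p_v,b_1)$ lie in $B_t$. So Lemma \ref{lem:branch} applies to each defect on the right. The five terms are then the images under $\partial$ of elements of norm at most $4$, $8$, $4$, $16$ and $16$ respectively.
\end{proof}

We can now prove the main result.

\begin{theorem}[Resolution]\label{thm:2}
For every rooted tree $T$, the algebra $A=A(T)$ has an admissible resolution by projective Banach bimodules
$$0\to Q\xrightarrow{\partial}P\xrightarrow{\pi}A\ptp A\xrightarrow{m}A\to0.$$
In particular, $\dg A\leq\db A\leq2$.
\end{theorem}

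\begin{proof}
By Proposition \ref{prop:projective}, the completion of \eqref{eq:complex} is a complex of Banach bimodules in which $Q$, $P$ and $A\ptp A$ are projective. We construct a linear contraction of \eqref{eq:complex} and check that it is bounded. It then extends to a contraction of the completed complex.

Define bounded linear maps $h_{-1}:A_0\to A_0\otimes A_0$ and $h_0:A_0\otimes A_0\to P_0$ by
$$h_{-1}(f)=f\otimes1,\qquad h_0(f\otimes g)=-f\,Dg.$$
Then $mh_{-1}=\id$. Since $\pi h_0(f\otimes g)=f\otimes g-fg\otimes1$, we also have $h_{-1}m+\pi h_0=\id$.

By \eqref{eq:recover}, the space $P_0$ is spanned by the elements $z=f(Da)g$ with $f,a,g\in A_0$. For such an element, $\pi z=fa\otimes g-f\otimes ag$, and hence
$$z-h_0\pi z=f(Da)g+fa\,Dg-f\,D(ag)=-f\,\omega(a,g)=\partial\big(-f\,q(a,g)\big).$$
Thus $\id-h_0\pi$ takes values in the image of the injective map $\partial$, and we can define a linear map
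$$h_1=\partial^{-1}(\id-h_0\pi):P_0\to Q_0,\qquad h_1\big(f(Da)g\big)=-f\,q(a,g).$$
By construction $h_0\pi+\partial h_1=\id$, and $h_1\partial=\id$ because $\pi\partial=0$.

It remains to bound $h_1$. Averaging over signs in \eqref{eq:recover} gives
$$\alpha(\lambda)=\E\big[e(\epsilon\lambda)\,De(\epsilon)\big],\qquad\beta(\lambda)=-\E\big[(De(\epsilon))\,e(\epsilon\lambda)\big],$$
and therefore
\begin{align*}
h_1\big(f\alpha(\lambda)g\big)&=-\E\big[f\,e(\epsilon\lambda)\,q(e(\epsilon),g)\big],\\
h_1\big(f\beta(\lambda)g\big)&=\E\big[f\,q(e(\epsilon),e(\epsilon\lambda)g)\big].
\end{align*}
By Lemma \ref{lem:split} and Proposition \ref{prop:q}, both expressions have norm at most $9\cdot48\,\|f\|\|g\|$. In view of \eqref{eq:seminorm}, this says that $h_1$ is bounded.
\end{proof}

\begin{remark}
The norm of $Q$ treats the two families of relations differently. The $\gamma_{uv}$ along a branch can be summed with coefficients $\lambda_u\mu_v$ at no cost, whereas each $\rho_{uv}$ is paid for separately. This is affordable because two branches fork only once, so that a single $\rho_{uv}$ appears in the proof of Proposition \ref{prop:q}.
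\end{remark}

\section{Spectra of algebras of finite dimension}

In this section we combine Theorem \ref{thm:2} with two known lower bounds, and deduce Theorems \ref{thm:3} and \ref{thm:4}.

\subsection{The Realization Theorem}

We first state the lower bounds, then code a compact space by a tree and study the maximal ideals of $A(T)$.

\begin{remark}[Lower bounds]\label{rmk:lower}
We use the following published results.
\begin{enumerate}[a)]
\item (Helemskii \cite{hel72}, see \cite[Ch.~V]{book}.) If $B$ is a Banach function algebra with infinite spectrum, then $\dg B\geq2$.
\item (Krichevets \cite{krichevets}, see also \cite{selivanov}.) The $n$-fold tensor power $c\ptp\cdots\ptp c$ of the unitization $c$ of $c_0$ has global dimension $2n$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:coding}
Every nonempty totally disconnected compact metrizable space $X$ is homeomorphic to $X_T$ for some countable rooted tree $T$.
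\end{lemma}

\begin{proof}
Fix a metric on $X$. We build $T$ level by level, together with a nonempty clopen set $U_v$ and a point $z_v\in U_v$ for each vertex. Put $U_o=X$. Given $U_v$ at level $n$, choose any $z_v\in U_v$. The open set $U_v\setminus\{z_v\}$ is a disjoint union of at most countably many nonempty clopen sets of diameter at most $2^{-n}$, and we take these to be the sets $U_u$ of the children $u$ of $v$.

The map $\iota(z)=\{v:z\in U_v\}$ takes values in $X_T$, and it is continuous because the $U_v$ are clopen. By construction, $\iota(z)=[v]$ if and only if $z=z_v$. An infinite path $x$ is contained in no other path, so $\iota(z)=x$ if and only if $z\in\bigcap_{v\in x}U_v$. This intersection is a single point, as the sets are compact and nested and their diameters tend to zero. Hence $\iota$ is a continuous bijection of compact Hausdorff spaces.
\end{proof}

\begin{proposition}\label{prop:ideals}
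For every rooted tree $T$, every maximal ideal of $A=A(T)$ is a projective left module.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:1}, a maximal ideal is of the form $I=\{f:f(x)=0\}$ with $x\in X_T$, and $I\cap A_0$ is dense in $I$. Let $F$ be the set of children of $w$ if $x=[w]$, and let $F$ be empty if $x$ is infinite. The idempotents $e_v$, $v\in x\setminus\{o\}$, and $p_u$, $u\in F$, belong to $I$, and their supports partition $X_T\setminus\{x\}$. A function $f\in I\cap A_0$ vanishes near $x$, so its support is a compact set which meets only finitely many of these pieces. We can therefore define
$$\sigma(f)=\sum_{v\in x\setminus\{o\}}fe_v\otimes e_v+\sum_{u\in F}fp_u\otimes p_u\in A\ptp I.$$
This map is $A_0$-linear, and its composition with the action sends $f$ to $f$. It suffices to show that it is bounded.

The first sum equals $\E[fe(\epsilon)\otimes e(\epsilon)]$, with signs on a long enough initial segment of $x$, so its norm is at most $3\|f\|$. The second sum is the value at $f$ of the linear map
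$$g\mapsto\sum_{u\in F}(g-g(x))p_u\otimes p_u,\qquad g\in A_0.$$
Let $g\in B_s$. The value $g(y)$ depends only on $y\cap[s]$. If $u\in F$ and $u\not\leq s$, then every path $y$ through $u$ satisfies $y\cap[s]=x\cap[s]$, so the term of index $u$ is zero. At most one $u\in F$ satisfies $u\leq s$, and for it $(g-g(x))p_u\in B_s$ has norm at most $2\|g\|$. Hence this linear map is well defined and has norm at most $2$.
\end{proof}

\begin{theorem}[Realization]\label{thm:3}
Let $X$ be an infinite totally disconnected compact metrizable space, for instance the Cantor set. There is a separable unital Banach function algebra $A$ with spectrum $X$ such that $\dg A=\db A=2$. Moreover, every maximal ideal of $A$ is projective.
\end{theorem}

\begin{proof}
Take $T$ as in Lemma \ref{lem:coding} and $A=A(T)$. It is separable because $T$ is countable, and it is a function algebra with spectrum $X$ by Theorem \ref{thm:1}. Remark \ref{rmk:lower}~a) and Theorem \ref{thm:2} give $2\leq\dg A\leq\db A\leq2$. The last claim is Proposition \ref{prop:ideals}.
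\end{proof}

\begin{corollary}\label{cor:weight}
For every infinite cardinal $\tau$ there is a unital Banach function algebra with $\dg A=\db A=2$ whose spectrum has weight $\tau$ and no isolated points.
\end{corollary}

\begin{proof}
Let $T$ be the tree of finite sequences in $\tau$. As in Example \ref{ex:trees}, no point of $X_T$ is isolated. This space embeds in $\{0,1\}^T$ and contains $\tau$ disjoint nonempty open sets, so it has weight $\tau$. Now apply Theorems \ref{thm:1} and \ref{thm:2} and Remark \ref{rmk:lower}~a).
\end{proof}

\subsection{Higher values over the Cantor set}

We close by computing the dimensions of tensor powers, using that an infinite branch exhibits $c$ as a retract of $A(T)$.

\begin{theorem}[Higher values]\label{thm:4}
For every $n\geq1$ there is a separable unital Banach function algebra whose spectrum is the Cantor set and whose global dimension and bidimension equal $2n$.
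\end{theorem}

\begin{proof}
Let $T=\N^{<\omega}$, and let $B$ be the $n$-fold projective tensor power of $A(T)$. Its spectrum is $X_T^n$, which is a Cantor set by Example \ref{ex:trees}. It is semisimple by the argument of Theorem \ref{thm:1}, applied to the finite rank contractions $R_S\otimes\cdots\otimes R_S$.

The tensor product of $n$ copies of the resolution of Theorem \ref{thm:2} is an admissible resolution of $B$ of length $2n$. Its terms are projective $B$-bimodules, since a tensor product of retracts of free bimodules is a retract of a free bimodule. Hence $\db B\leq2n$.

Let $x$ be an infinite path. The range of $R_x$ is the closure of the increasing union of the $B_w$, $w\in x$, on which the branch norm is the supremum norm. So this range is isomorphic to $c$. It follows that $B'=c\ptp\cdots\ptp c$ is a retract of $B$, in the sense that there are bounded unital homomorphisms $B'\to B\to B'$ whose composition is the identity. For left $B'$-modules $M,M'$, they induce maps
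$$\Ext^k_{B'}(M,M')\to\Ext^k_B(M,M')\to\Ext^k_{B'}(M,M')$$
whose composition is the identity. Thus $\dg B\geq\dg B'=2n$ by Remark \ref{rmk:lower}~b), and we conclude that $\dg B=\db B=2n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bang-odell}
H. Bang, E. Odell;
On the stopping time Banach space.
Quart. J. Math. Oxford (2) 40 (1989).

\bibitem{hel72}
A. Ya. Helemskii;
The global dimension of a Banach function algebra is different from unity.
Funct. Anal. Appl. 6 (1972).

\bibitem{book}
A. Ya. Helemskii;
\emph{The Homology of Banach and Topological Algebras}.
Kluwer, Dordrecht, 1989.

\bibitem{problems}
A. Ya. Helemskii;
31 problems of the homology of the algebras of analysis.
In \emph{Linear and Complex Analysis Problem Book 3, Part I}, Lecture Notes in Math. 1573, Springer, 1994.

\bibitem{johnson}
B. E. Johnson;
Cohomology in Banach algebras.
Mem. Amer. Math. Soc. 127 (1972).

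\bibitem{koppelberg}
S. Koppelberg;
\emph{Handbook of Boolean Algebras, Vol. 1}.
North-Holland, Amsterdam, 1989.

\bibitem{krichevets}
A. N. Krichevets;
Calculation of the global dimension of tensor products of Banach algebras and a generalization of Phillips' theorem.
Mat. Zametki 31 (1982).

\bibitem{moran}
W. Moran;
The global dimension of $C(K)$.
J. London Math. Soc. (2) 17 (1978).

\bibitem{selivanov}
Yu. V. Selivanov;
Homological dimensions of tensor products of Banach algebras.
In \emph{Banach Algebras '97}, de Gruyter, Berlin, 1998.

\bibitem{sheinberg}
M. V. Sheinberg;
On the relative homological dimension of group algebras of locally compact groups.
Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973).

\bibitem{taylor}
J. L. Taylor;
Homology and cohomology for topological algebras.
Adv. Math. 9 (1972).

\end{thebibliography}

\end{document}
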